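# A One-Trajectory Proof of the Regret Bound for Model-Free Online Learning in Unknown Sequential Decision Making Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counterfactual regret minimization (CFR) reduces learning on a decision tree to learning at its individual decision nodes. Farina and Sandholm (2021) showed that a sampled form of CFR has $O(T^{3/4})$ regret with high probability against an adaptive adversary, even if the tree is unknown and the agent sees only the path it plays. The existing proofs pass through a full-feedback algorithm on the whole tree, import its regret theorem, and control two martingales. We give a proof that looks only at the path played. Along that path the local regrets telescope. Adding them to the realized payoff gives one bounded number whose mean is the comparator's payoff, up to the cost of exploration. The Azuma–Hoeffding inequality then finishes the proof, and no other result is needed. The argument covers arbitrary local regret minimizers, arbitrary exploration functions, and both rollout variants.

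## 1 Introduction

In *tree-form sequential decision making (TFSDM)*, an agent moves down a tree, choosing actions at some nodes and receiving signals at others, until it collects a payoff at a leaf. This is the situation of one player in an extensive-form game with perfect recall. The other players may be learning too, so signals and payoffs must be allowed to change adversarially between repetitions.

*Counterfactual regret minimization (CFR)* handles such problems by placing a regret minimizer at each decision node (Zinkevich et al. 2007). In its basic form it needs the entire tree and all the payoffs. Farina and Sandholm (2021) gave a version that needs neither. Their main theorem says that, for any local regret minimizers with $O(T^{1/2})$ regret, the agent's regret is $O(T^{3/4}\sqrt{\log(2/p)})$ with probability at least $1-p$.

Their proof has three layers:

1. The algorithm is identified with a conceptual one that runs CFR on the whole sequence-form polytope, driven by a vector-valued gradient estimator.
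2. The CFR regret theorem and bounds on the counterfactual gradients are imported from earlier work.
3. The true regret is connected to the regret of CFR through an intermediate regret, using an unbiasedness lemma, an exploration lemma, and two martingale arguments.

In this paper we replace these layers with one telescoping sum and one expectation. Suppose that a round ends at leaf $z$ with payoff $u(z)$. Let $q(z)$, $y(z)$ and $w(z)$ be the probabilities of the actions leading to $z$ under the comparator, the local recommendations, and the actual play. The local regrets of that round, weighted by the comparator, add up to $u(z)(q(z)-y(z))/w(z)$. Hence

$$
\text{payoff}+\text{weighted local regrets}\;=\;u(z)\,\frac{w(z)+q(z)-y(z)}{w(z)} .
$$

The leaf is drawn from $w$, so the denominator cancels in expectation. Since $w$ and $y$ differ only by exploration, the mean is nearly the comparator's payoff. It remains to apply the Azuma–Hoeffding inequality to this one number.

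The argument applies to the algorithm as it is run, and it needs no induction over the tree. It gives both theorems of Farina and Sandholm, the first with a slightly smaller deviation term. It also includes the passage from a fixed comparator to the best one in hindsight, which their main theorem asserts and their proof omits.

### 1.1 Closely Related Research

The model, the algorithm and the theorems are due to Farina and Sandholm (2021). Our contribution is the proof. The local update is the outcome-sampling update of Lanctot et al. (2009).

The closest earlier argument is that of Farina, Kroer, and Sandholm (2020), who simplified the analysis of Monte Carlo CFR by applying Azuma–Hoeffding to the difference between true and estimated regret. They measure the regret of the recommended strategies rather than of the realized play, and they take a regret bound on the whole tree as given. The bound for balanced exploration in our Lemma 2 is also theirs. Meng and Gao (2022) rederive the fixed-comparator bound of Farina and Sandholm from separate modules for estimation, exploration and sampling. They keep both martingales and the full-feedback regret minimizer.

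Exchanging the factors of a product one at a time is the standard hybrid argument. Bai et al. (2022) use it, layer by layer, to prove the CFR regret decomposition (Zinkevich et al. 2007; Farina, Kroer, and Sandholm 2019). Our Proposition 1 is the one-leaf case of that decomposition, where it is a two-line calculation. The fact that an importance-weighted estimate, averaged under the sampling distribution, equals the realized payoff is familiar from Exp3 (Auer et al. 2002). What we add is that these two facts combine into a single scalar which carries the whole analysis.

Other algorithms achieve better rates. Kozuno et al. (2021) obtain $\tilde O(T^{1/2})$ regret on an unknown tree by mirror descent with implicit exploration. Their proof bounds two bias terms and a mirror-descent term, each with high probability. Bai et al. (2022) and Fiegel et al. (2023) improve the dependence on the size of the tree. Pasteris, Savani, and Turocy (2026) also telescope along a path, in an analysis of expected switching regret for a known tree and an oblivious adversary. These results rely on particular regularizers and do not cover arbitrary local regret minimizers.

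## 2 The Model for (Unknown) Tree-Form Decision Problems

A TFSDM problem is a finite rooted tree. At a *decision node* $j\in\mathcal J$, the agent moves to a child by choosing an action in $A_j$. At an *observation node*, the environment moves to a child by sending a signal. The leaves form the set $Z$ of *terminal nodes*. We assume $\mathcal J\neq\emptyset$. The agent learns of a node, and of the actions available there, only on visiting it.

**Sequences.** A *sequence* is a pair $(j,a)$ with $j\in\mathcal J$ and $a\in A_j$. The set $\Sigma$ consists of these pairs and one empty sequence. For $z\in Z$, let $\sigma(z)$ be the last sequence on the path to $z$, or the empty sequence if that path contains no action.

**Strategies.** A *strategy* $q$ assigns a distribution $q_j$ on $A_j$ to every $j\in\mathcal J$. The *reach* $q(v)$ of a node $v$ is the product of $q_j[a]$ over the actions $(j,a)$ taken on the way from the root to $v$. Empty products equal $1$. Reaches are the entries of the usual sequence-form vector. The set $\Pi$ of *pure* strategies, which pick one action at each decision node, satisfies

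$$|\Pi|=\prod_{j}|A_j|\le 2^{|\Sigma|}.$$

## 3 Online Learning in the Interactive Bandit Model

At the start of round $t$, the environment secretly fixes payoffs $u^t:Z\to\mathbb R$ and one signal at each observation node. These choices may depend on all earlier play. The agent then walks from the root to a terminal node $z^t$, seeing only its own path and the payoff $u^t(z^t)$. All payoffs lie in an interval of length $\Delta$ that contains $0$ (see Appendix B).

Let $Z^t$ be the set of terminal nodes consistent with the signals of round $t$. An agent following $q$ would end at $z\in Z^t$ with probability $q(z)$. Its expected payoff would therefore be

$$U^t(q):=\sum_{z\in Z^t}q(z)\,u^t(z),$$

which lies in the same interval as the payoffs. The *regret* against $q$ is

$$R^T(q):=\sum_{t=1}^T\bigl(U^t(q)-u^t(z^t)\bigr).$$

## 4 The Algorithm of Farina and Sandholm

Each decision node $j$ has a local regret minimizer $\mathcal R_j$, created on the first visit. Let $x_j^t$ be the distribution on $A_j$ that it recommends in round $t$. For an undiscovered node, this means its initial recommendation. Let $y^t$ be the strategy formed by the $x_j^t$.

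The parameters are a fixed nonincreasing sequence $\beta^t\in(0,1]$ and *exploration functions* $h^t:\Sigma\to\mathbb R_{>0}$. Let $\xi^t$ be the strategy with $\xi^t_j[a]$ proportional to $h^t(j,a)$. For each node $v$, put

$$w^t(v):=(1-\beta^t)\,y^t(v)+\beta^t\,\xi^t(v)>0. \tag{1}$$

### 4.1 Rollout Phase: Drawing a Path

In each round the agent may use either of two variants.

- **Upfront flipping.** With probability $\beta^t$, follow $\xi^t$ for the whole round. Otherwise follow $y^t$.
- **On-path flipping.** At each decision node $j$, choose $a$ with probability proportional to $(1-\beta^t)\,y^t(j)\,x^t_j[a]+\beta^t\,\xi^t(j)\,\xi^t_j[a]$.

### 4.2 Regret Update Phase: Crediting the Actions Played

Let $(j_1,a_1),\dots,(j_m,a_m)$ be the sequences on the path to $z^t$, in order. Each $\mathcal R_{j_i}$ receives the gradient

$$\ell^t_{j_i}:=\frac{u^t(z^t)}{w^t(z^t)}\Bigl(\prod_{l>i}x^t_{j_l}[a_l]\Bigr)e_{a_i}, \tag{2}$$

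where $e_a$ is the unit vector of action $a$. Both phases use only quantities attached to visited nodes.

Nodes off the path receive nothing, and for them we set $\ell_j^t:=0$. The regret of $\mathcal R_j$ on the gradients it has actually received is then

$$R_j^T:=\max_{q_j}\ \sum_{t=1}^T\langle \ell^t_j,\;q_j-x^t_j\rangle ,$$

where the maximum is over distributions on $A_j$.

## 5 Guarantees on Regret

This section states the two steps of the analysis and the two resulting theorems. Appendix A contains the complete proofs.

Fix a comparator $q$. We study the payoff of round $t$ plus the local regrets of that round, weighted by the reaches of $q$:

$$X^t:=u^t(z^t)+\sum_{j\in\mathcal J}q(j)\,\langle \ell^t_j,\;q_j-x^t_j\rangle . \tag{3}$$

The first step involves no probability. The sum in (3) is supported on one path, and it telescopes.

**Proposition 1.** *In every round and for every outcome,*

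$$X^t=u^t(z^t)\,\frac{w^t(z^t)+q(z^t)-y^t(z^t)}{w^t(z^t)} .$$

The second step reads off the mean and the size of $X^t$. Write $\mathbb E_t$ for expectation given everything fixed before the rollout of round $t$, including the recommendations and the environment's current choices. As in the original paper, exploration is measured by

$$\rho^t:=\max_{z\in Z}\frac1{\xi^t(z)},\qquad \nu:=\Bigl(\frac1T\sum_{t=1}^T(\rho^t)^2\Bigr)^{1/2},\qquad \bar\rho:=\max_{t\le T}\rho^t .$$

If $h^t$ is chosen adaptively, let $\rho^t$ be any nonrandom upper bound on the first maximum. In all cases $1\le\nu\le\bar\rho$.

**Proposition 2.** *In every round,*

$$\mathbb E_t[X^t]\ge U^t(q)-\Delta\beta^t\qquad\text{and}\qquad |X^t|\le\Delta\Bigl(1+\frac{\rho^t}{\beta^t}\Bigr).$$

Concentration of $\sum_t X^t$ now gives a bound that assumes nothing about the local regret minimizers.

**Theorem 1.** *For every $T\ge1$, $p\in(0,1)$ and strategy $q$, with probability at least $1-p$,*

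$$R^T(q)\le\max_{\pi\in\Pi}\sum_{j\in\mathcal J}\pi(j)R_j^T+\Delta\sum_{t=1}^T\beta^t+\Delta\Bigl(1+\frac{\nu}{\beta^T}\Bigr)\sqrt{2T\log\frac1p}\,.$$

This implies Theorem 1 of Farina and Sandholm, whose last term is the larger quantity $\frac{\Delta}{\beta^T}(1+\nu)\sqrt{2T\log(2/p)}$. Substituting their parameters and taking a union bound over $\Pi$ yields their main theorem.

**Theorem 2.** *Suppose that each $\mathcal R_j$ has regret at most $c_jG\sqrt T$ on every sequence of at most $T$ gradients of Euclidean norm at most $G$. Let $\beta^t=\min\{1,kt^{-1/4}\}$ with $k>0$, and put $\kappa:=\max\{1,1/k\}$. Then for all $T\ge1$ and $p\in(0,1)$,*

$$\mathbb P\Bigl[\max_{\pi\in\Pi}R^T(\pi)\le c\,T^{3/4}\Delta\sqrt{\log\tfrac2p}\,\Bigr]\ge1-p,$$

*where*

$$c:=2k+2\kappa\bar\rho\sum_{j\in\mathcal J}c_j+3\kappa\nu\sqrt{|\Sigma|}\,.$$

*If $h^t$ is the same in every round, then $\bar\rho=\nu$, so $c$ is independent of $T$ and $p$ and linear in $\nu$. If $h^t(j,a)$ counts the terminal states below $(j,a)$, with terminal nodes that share their last sequence counted once, then $\bar\rho=\nu\le|\Sigma|-1$.*

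With exact counts, $c$ is thus polynomial in $|\Sigma|$ whenever the local constants are. For example, regret matching (Hart and Mas-Colell 2000) and regret matching$^+$ (Tammelin et al. 2015) admit $c_j=2\sqrt{|A_j|}$, which gives $c\le 2k+7\kappa|\Sigma|^2$. Appendix B discusses time-varying $h^t$ and the counting convention.

## 6 Conclusions and Future Research

The $O(T^{3/4})$ bound for model-free CFR follows from a telescoping sum along the path played and the concentration of one scalar sequence. Neither the CFR regret theorem nor an algorithm on the full tree is needed. Proposition 1 is an exact identity, so it may also be a convenient starting point for analyses of particular local regret minimizers that use the variance of $X^t$ in place of its range.

## Appendix A: Analysis and Proofs

We use one outside result (Hoeffding 1963; Azuma 1967). The form below is Lemma A.7 of Cesa-Bianchi and Lugosi (2006), applied to increments confined to intervals of length $2b_t$.

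**Azuma–Hoeffding inequality.** *Let $X^1,\dots,X^T$ be adapted to a filtration $(\mathcal F_t)_{t\ge0}$, with $|X^t|\le b_t$ for constants $b_t$. For every $p\in(0,1)$, with probability at least $1-p$,*

$$\sum_{t=1}^T \mathbb E[X^t\mid\mathcal F_{t-1}]\le\sum_{t=1}^TX^t+\sqrt{2\log\frac1p\,\sum_{t=1}^Tb_t^2}\,.$$

### A.1 Analysis of One Round

**Proof of Proposition 1.** With the path of round $t$ labeled as in (2), put

$$P_i:=\prod_{l\le i}q_{j_l}[a_l]\ \prod_{l>i}x^t_{j_l}[a_l]\qquad(0\le i\le m).$$

Only $j_1,\dots,j_m$ contribute to the sum in (3). Since $q(j_i)=\prod_{l<i}q_{j_l}[a_l]$, the term of $j_i$ equals $\frac{u^t(z^t)}{w^t(z^t)}(P_i-P_{i-1})$. The differences add up to $P_m-P_0=q(z^t)-y^t(z^t)$. ∎

**Lemma 1.** *Given everything fixed before the rollout, either variant ends at $z\in Z^t$ with probability $w^t(z)$.*

**Proof.** For upfront flipping this is (1). For on-path flipping, the weight of an action leading from $j$ to its child $v$ is $w^t(v)$, and the weights at $j$ sum to $w^t(j)$. So the action has probability $w^t(v)/w^t(j)$. Signals do not change $w^t$, and $w^t=1$ at the root, so the ratios along the path to $z$ multiply to $w^t(z)$. ∎

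**Proof of Proposition 2.** By Proposition 1, Lemma 1 and (1),

$$
\begin{aligned}
\mathbb E_t[X^t]&=\sum_{z\in Z^t}u^t(z)\bigl(w^t(z)+q(z)-y^t(z)\bigr)\\
&=U^t(q)+\beta^t\bigl(U^t(\xi^t)-U^t(y^t)\bigr)\;\ge\; U^t(q)-\Delta\beta^t .
\end{aligned}
$$

The bound on $|X^t|$ follows from Proposition 1, because $|u^t(z)|\le\Delta$, $|q(z)-y^t(z)|\le1$ and $w^t(z)\ge\beta^t/\rho^t$. ∎

### A.2 Regret Analysis over All Rounds

**Proof of Theorem 1.** Let $\mathcal F_{t-1}$ be the information on which $\mathbb E_t$ conditions, and take $b_t=\Delta(1+\rho^t/\beta^T)$. Since $\beta^t\ge\beta^T$, Proposition 2 gives $|X^t|\le b_t$. By the triangle inequality in $\mathbb R^T$, we have $(\sum_tb_t^2)^{1/2}\le\Delta(1+\nu/\beta^T)\sqrt T$. So Proposition 2 and Azuma–Hoeffding give, with probability at least $1-p$,

$$\sum_{t=1}^TU^t(q)-\Delta\sum_{t=1}^T\beta^t\le\sum_{t=1}^TX^t+\Delta\Bigl(1+\frac\nu{\beta^T}\Bigr)\sqrt{2T\log\frac1p}\,.$$

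By the definition (3),

$$\sum_{t=1}^TX^t\le\sum_{t=1}^Tu^t(z^t)+\sum_{j}q(j)R_j^T .$$

The last sum is the average of $\sum_j\pi(j)R_j^T$ over a pure strategy $\pi$ whose actions are drawn independently from the $q_j$. It is therefore at most the maximum over $\Pi$. Combining the two displays proves the theorem. ∎

**Lemma 2.** *If $h^t(j,a)$ is the number of distinct values of $\sigma(z)$ among the terminal nodes $z$ below $(j,a)$, then $\rho^t\le|\Sigma|-1$. If it is the number of those terminal nodes, then $\rho^t\le|Z|$.*

**Proof.** Different actions at $j$ lead to disjoint sets of counted objects, so $H(j):=\sum_ah^t(j,a)$ counts the objects below $j$. Along a path $(j_1,a_1),\dots,(j_m,a_m)$ to a terminal node $z$ we therefore have $H(j_{i+1})\le h^t(j_i,a_i)$. For $m\ge1$ this gives

$$\xi^t(z)=\prod_{i=1}^m\frac{h^t(j_i,a_i)}{H(j_i)}\ge\frac{h^t(j_m,a_m)}{H(j_1)}\ge\frac1{H(j_1)} .$$

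In the two cases, $H(j_1)$ is at most $|\Sigma|-1$ and $|Z|$, respectively. If $m=0$, then $\xi^t(z)=1$. ∎

**Proof of Theorem 2.** Put $L:=\log(2/p)$. Apply Theorem 1 to each $\pi\in\Pi$ with failure probability $p/|\Pi|$. With probability at least $1-p$, all these bounds hold together. Note that $\log(|\Pi|/p)\le|\Sigma|L$ and $1/\beta^T\le\kappa T^{1/4}$.

By (2), every local gradient up to time $T$ has norm at most $\Delta\bar\rho/\beta^T$. Hence $R_j^T\le c_j\kappa\bar\rho\,\Delta T^{3/4}$. Also $\sum_{t\le T}\beta^t\le k\int_0^Tt^{-1/4}\,dt=\frac43kT^{3/4}$, and $1+\nu/\beta^T\le2\kappa\nu T^{1/4}$. Substituting into Theorem 1,

$$\max_{\pi\in\Pi}R^T(\pi)\le\Delta T^{3/4}\Bigl(\kappa\bar\rho\sum_jc_j+\frac43k+2\kappa\nu\sqrt{2|\Sigma|L}\Bigr).$$

Since $L\ge\log2$, we have $1\le\frac32\sqrt L$, and the right side is at most $c\,T^{3/4}\Delta\sqrt L$. If $h^t$ does not depend on $t$, neither does $\rho^t$, so $\bar\rho=\nu$. The claim about exact counts is Lemma 2. ∎

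## Appendix B: Additional Details about the Statements

This appendix matches our conventions with those of Farina and Sandholm (2021). The proofs above do not depend on it.

**Payoff range.** They describe $\Delta$ both as the range of the payoffs and as their largest absolute value, and they use both bounds. Our assumption is that both hold. If only $|u^t(z)|\le\Delta$ is known, apply our results with $2\Delta$, which doubles $c$.

**The update.** The recursion printed in the body of their paper multiplies by $x^t_{j_i}[a_i]$ in passing from $j_{i+1}$ to $j_i$. The counterfactual gradients that their appendix defines and analyzes multiply by $x^t_{j_{i+1}}[a_{i+1}]$. Equation (2) is the latter, which is the standard update.

**The local guarantee.** The bound $c_jG\sqrt T$ is the form in which their proof uses worst-case $O(T^{1/2})$ regret. We need it only for $G=\Delta\bar\rho/\beta^T$.

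**Time-varying exploration.** The constant in their proof, like ours, contains both $\nu$ and $\bar\rho$ (their $\tilde M$). Replacing both by $\sup_t\rho^t$ makes it independent of $T$. Suppose that the local regret minimizers satisfy $R_j^T\le c_j(\sum_t\|\ell_j^t\|_2^2)^{1/2}$, as regret matching and regret matching$^+$ do. Then $\|\ell_j^t\|_2\le\Delta\rho^t/\beta^T$ gives $R_j^T\le c_j\kappa\nu\,\Delta T^{3/4}$. In that case $\bar\rho$ can be replaced by $\nu$ in Theorem 2 for every sequence $h^t$.

**Counting terminal states.** The two counts in Lemma 2 agree when distinct terminal nodes have distinct last sequences. If terminal nodes sharing a sequence are counted separately, Theorem 2 holds with $\bar\rho=\nu\le|Z|$, so $c$ is polynomial in the size of the tree.

Under that second count, no bound in terms of $|\Sigma|$ alone is true. Take a single decision node with actions $a$ and $b$, so that $|\Sigma|=3$. Action $a$ ends the round with payoff $1$. Action $b$ leads to an observation node with $2T$ terminal children, each with payoff $0$. Use regret matching, recommending $b$ when no action has positive regret. Until $a$ is first played, all gradients vanish and $a$ has probability at most $1/(2T+1)$ per round. The regret at time $T$ therefore equals $T$ with probability greater than $1/2$. Taking $p=1/2$ forces $c\ge T^{1/4}/\sqrt{\log4}$, which is unbounded over this family of problems.
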